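\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\hP}{\widehat{\Phi}}
\newcommand{\hS}{\widehat{\Psi}}
\newcommand{\hp}{\widehat{\phi}}
\newcommand{\hs}{\widehat{\psi}}
\newcommand{\tq}{\theta_{\Q}}

\begin{document}
\title{A characterization of the orthonormal wavelets\\ in the Schwartz class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Products of filters along periodic orbits are used to determine which orthonormal wavelets belong to the Schwartz class. A rapidly decaying wavelet for an expansive integer dilation of $\R^d$ does so if and only if its moments vanish and its Fourier transform is eventually zero along the dilates of each rational point. On the line the moment condition is redundant, and the rational points always determine the exact exponent of Fourier decay. For dilation by 2 we obtain a parametrization of all Schwartz wavelets, and examples whose Fourier transform is nonzero almost everywhere.
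\end{abstract}

\noindent AMS Subject Classification Primary 42C40; Secondary 37D20, 47A13

\section{Introduction}

One of the oldest concerns of wavelet theory is how much smoothness and how much decay the generators of an orthonormal basis can have at the same time. We consider the extreme case, in which the generators lie in the Schwartz class. Throughout, $A$ is a $d\times d$ integer matrix whose eigenvalues all have modulus greater than 1. We write $B$ for its transpose, $N=|\det A|$, and $\lambda$ for the smallest modulus of an eigenvalue.

\begin{definition}
A vector $\Psi=(\psi_1,\dots,\psi_L)$ of functions in $L^2(\R^d)$ is an {\bf orthonormal wavelet} if the functions $N^{j/2}\psi_l(A^jx-k)$, for $j\in\Z$, $k\in\Z^d$, $1\le l\le L$, form an orthonormal basis of $L^2(\R^d)$. It is {\bf localized} if $(1+|x|)^n\psi_l\in L^2$ for all $n$ and $l$, and it is a {\bf Schwartz wavelet} if each $\psi_l$ is a Schwartz function. It is {\bf dyadic} if $d=L=1$ and $A=2$.
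\end{definition}

The wavelets of Haar and Daubechies are localized, but have only finitely many derivatives. The first Schwartz wavelets were those of Lemari\'e and Meyer \cite{LM}. They are band-limited, as are the faster decaying examples of Dziuba\'nski and Hern\'andez \cite{DH}. In the dyadic case all of these come from a smooth function $m$ of period 1, the low-pass filter, which satisfies
\begin{equation}\label{qmf}
m(0)=1,\qquad |m(\xi)|^2+|m(\xi+\tfrac12)|^2=1,
\end{equation}
through the formulas
\begin{equation}\label{formula}
\hp(\xi)=\prod_{j=1}^\infty m(2^{-j}\xi),\qquad
\hs(2\xi)=e^{2\pi i\xi}\,\nu(2\xi)\,\overline{m(\xi+\tfrac12)}\,\hp(\xi),
\end{equation}
where $\nu$ is periodic and unimodular. In 1990, A. Cohen \cite{Co} determined which smooth filters produce a localized multiresolution analysis. The corresponding problem for the Schwartz class is to decide when the product in (\ref{formula}) decays faster than every power. What is known about it is expressed in terms of periodic orbits.

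\begin{definition}
Let $T$ be the map $x\mapsto Bx$ of $\T^d=\R^d/\Z^d$. A {\bf cycle} is a periodic orbit of $T$. It is {\bf nontrivial} if it is different from $\{0\}$.
\end{definition}

Each nontrivial cycle on which $m$ has no zero puts a finite limit on the rate of decay of $\hp$ (see \cite[Section 7.1]{Da}). Cohen and Conze \cite{CC} showed that for the Daubechies filters the cycle $\{\frac13,\frac23\}$ gives the true rate. Hern\'andez, Wang and Weiss \cite{HWW} proved that the filter of a band-limited wavelet has a zero on every nontrivial cycle. In the other direction there have been only particular constructions. Bownik and Rzeszotnik \cite[Problem 3.6]{BR} asked whether the band-limited wavelets account for all Schwartz wavelets. They do not, as is shown by examples of Fukuda, Kinoshita and Uehara \cite{FKU} and their recent refinement by Tomi\'c, Tuti\'c and \v Zigi\'c \cite{TTZ}, whose filter vanishes on $[\frac25,\frac35]$ and has specially designed flat zeros at $\pm\frac13$. This leaves the problem of describing the class. To our knowledge no such description has been given, even in the dyadic case.

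The purpose of this paper is to solve this problem for every $A$ and every number of generators. We show that a localized wavelet is a Schwartz wavelet exactly when all its moments vanish and, for each $\xi\in\Q^d$, the sequence $\hS(B^n\xi)$ is eventually zero (Theorem \ref{main}). No uniformity in $\xi$ is required, and nothing is asked about decay at irrational points. The condition on moments is redundant on the line, though not in the plane. In particular, the dyadic Schwartz wavelets come from precisely those smooth filters that have a zero on every nontrivial cycle (Theorem \ref{dyadic}). Along the way we find that on the line the rational points always give the exact exponent of Fourier decay (Theorem \ref{decay}). The class turns out to be much larger than the known examples suggest. It contains dyadic wavelets with $\hs\ne0$ almost everywhere, although the zero set of $\hs$ for a dyadic Schwartz wavelet always has Hausdorff dimension 1.

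Our Fourier transform is
$$\widehat f(\xi)=\int_{\R^d}f(x)e^{-2\pi ix\cdot\xi}\,dx.$$
Smooth means $C^\infty$, functions on $\T^d$ are identified with periodic functions, and $\rho$ denotes spectral radius. In Section 2 we attach scaling functions and a matrix filter to a localized wavelet. Section 3 concerns products of filters along cycles. The characterization is proved in Section 4, and the examples are built in Section 5.

\section{Generalized scaling functions}

Lemari\'e-Rieusset \cite{Le} and Auscher \cite{Au} showed that a sufficiently regular wavelet comes from a multiresolution structure of constant finite multiplicity. We need this without any smoothness assumption on $\Psi$, and with identities that hold at every point, so we include a proof. We express the result in terms of generalized scaling functions and matrix filters, as in \cite{BCM}.

We call $(g(\xi+k))_{k\in\Z^d}$ the \emph{fiber} of a function $g$ at $\xi$. If all derivatives of $g$ are in $L^2$, then by the Sobolev embedding theorem the fiber is a smooth $\ell^2$-valued function of $\xi$ with bounded derivatives.

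\begin{proposition}\label{structure}
Let $\Psi$ be a localized orthonormal wavelet. There are an integer $R$, a function $\hP:\R^d\to\C^R$ whose fiber is a smooth $\ell^2$-valued function, and a smooth periodic $R\times R$ matrix function $H$, such that for every $\xi\in\R^d$, $x\in\T^d$ and every row vector $y$,
\begin{align}
&\hP(B\xi)=H(\xi)\hP(\xi),\qquad \sum_{Tz=x}|yH(z)|^2\le|y|^2,\label{filter}\\
&1-|\hP(\xi)|^2=\sum_{j\ge0}|\hS(B^{-j}\xi)|^2,\label{low}\\
&|\hP(\xi)|^2=\sum_{j\ge1}|\hS(B^j\xi)|^2\qquad(\xi\ne0),\label{high}\\
&1-|\hP(\xi)|^2\le|1-y\hP(\xi)|^2+\sum_{k\ne0}|y\hP(\xi+k)|^2.\label{dist}
\end{align}
The matrix $H(\xi)$ annihilates every vector orthogonal to all the $\hP(\xi+k)$. The vector $u=\hP(0)$ has length 1 and is orthogonal to $\hP(k)$ for $k\in\Z^d\setminus\{0\}$. In the dyadic case we may take $R=1$, and then $\hP$ is the Fourier transform of an orthonormal scaling function for $\psi$.
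\end{proposition}

\begin{proof}
Let $W_j$ be the closed span of the basis functions of scale $j$, and let $V_0=\bigoplus_{j<0}W_j$. For $j\ge0$, the projection onto $W_j$ acts on the fiber of $\widehat f$ at $\xi$ by the matrix $Q_j(\xi)$ whose $(k,k')$ entry is
$$\sum_l\hs_l(B^{-j}(\xi+k))\,\overline{\hs_l(B^{-j}(\xi+k'))}$$
if $k-k'\in B^j\Z^d$, and is 0 otherwise. Thus $Q_j(\xi)$ is the direct sum of the operators $Q_0(B^{-j}(\xi+c))$, where $c$ runs over representatives of $\Z^d/B^j\Z^d$. Since $Q_0$ is smooth with bounded derivatives,
$$\|\partial^\alpha Q_j(\xi)\|\le C_\alpha\|B^{-j}\|^{|\alpha|}.$$
The $Q_j(\xi)$ are mutually orthogonal projections for almost every $\xi$, and so by continuity for every $\xi$. Hence $P(\xi)=I-\sum_{j\ge0}Q_j(\xi)$ is a projection, and $V_0$ consists of the $f$ for which almost every fiber of $\widehat f$ lies in the range $J(\xi)$ of $P(\xi)$. The series $\sum_j(Q_j(\xi)-Q_j(0))$ converges in norm, locally uniformly with all its derivatives. So $P$ is smooth in the operator norm, and its rank is constant.

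We have $P(\xi+n)_{k,k'}=P(\xi)_{k+n,k'+n}$ for $n\in\Z^d$, and
$$P(\xi)_{0,0}=1-\sum_{j\ge0}|\hS(B^{-j}\xi)|^2.$$
Every orthonormal wavelet for $A$ satisfies Calder\'on's formula $\sum_{j\in\Z}|\hS(B^j\xi)|^2=1$ a.e.\ (see \cite{Bo}). The rank of $P$ is therefore
$$\int_{[0,1]^d}\operatorname{tr}P(\xi)\,d\xi=\int_{\R^d}\sum_{j\ge1}|\hS(B^j\xi)|^2d\xi=\frac L{N-1}.$$
So the spaces $J(\xi)$ form a smooth vector bundle of finite rank over $\T^d$. Multiply local orthonormal frames by finitely many cutoff functions whose squares add up to 1. This gives smooth sections $s_1,\dots,s_R$ that form a Parseval frame for $J(\xi)$ at each point. In the dyadic case we have a complex line bundle over the circle, which is trivial, and one unit section suffices. Each $s_i(\xi)$ is the fiber of a function $\hp_i$ with $\phi_i\in V_0$. Let $\hP$ be the column of these functions, so that
$$P(\xi)_{k,k'}=\hP(\xi+k')^*\hP(\xi+k).$$

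Equation (\ref{low}) follows at once. It shows that $\hS(0)=0$ and $P(0)_{0,0}=1$. Since $P(0)$ is a projection, the statements about $u$ follow. It also shows that $|\hP(\xi)|^2-|\hP(B\xi)|^2=|\hS(B\xi)|^2$. This gives (\ref{high}), because continuity of the fiber forces $\hP\to0$ at infinity. The left side of (\ref{dist}) is the squared distance from the basis vector $e_0\in\ell^2$ to $J(\xi)$, and the right side is the squared distance from $e_0$ to $\sum_iy_is_i(\xi)\in J(\xi)$.

Since $V_0$ is invariant under $f\mapsto f(A^{-1}\cdot)$, the fibers of $\hp_i(B\,\cdot)$ lie in $J(\xi)$ almost everywhere, and so everywhere. Expanding them in the frame gives $\hP(B\xi)=H(\xi)\hP(\xi)$ with
$$H(\xi)=\sum_k\hP(B(\xi+k))\hP(\xi+k)^*.$$
This matrix is smooth and periodic, and annihilates the required vectors. Finally, the entries of $yH(z)$ are the frame coefficients of $(y\hP(Bz+Bk))_k\in J(z)$, so that
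$$\sum_{Tz=x}|yH(z)|^2=\sum_k|y\hP(x+k)|^2=\Big\|\sum_iy_is_i(x)\Big\|^2\le|y|^2.\qedhere$$
\end{proof}

By (\ref{filter}), each $H(\xi)$ is a contraction and $H(0)u=u$. Hence also $u^*H(0)=u^*$, and we can write
$$H(0)=uu^*+E,\qquad Eu=0,\quad u^*E=0.$$

\section{Filter products along cycles}

We will compare two rates of decay. Let $K=\{\xi:\epsilon_0\le|\xi|\le\|B\|\epsilon_0\}$, with $\epsilon_0>0$ so small that $K\cap\Z^d=\emptyset$ and $|\hP|^2\ge\frac12$ on $K$. The sets $B^nK$, $n\in\Z$, cover $\R^d\setminus\{0\}$. For $1<\mu<\lambda$, $\eta\in K$ and $n\ge0$, we have
\begin{equation}\label{size}
c\mu^n\le|B^n\eta|\le C\|B\|^n,\qquad c\|B\|^{-n}\le|B^{-n}\eta|\le C\mu^{-n}.
\end{equation}

\begin{definition}
The \emph{uniform} and \emph{rational decay rates} of $\Psi$ are
$$\theta=\limsup_{n\to\infty}\max_{\xi\in K}|\hS(B^n\xi)|^{1/n},\qquad
\tq=\sup_{\xi\in\Q^d\setminus\{0\}}\limsup_{n\to\infty}|\hS(B^n\xi)|^{1/n}.$$
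\end{definition}

Clearly $0\le\tq\le\theta\le1$. By (\ref{size}), $\theta=0$ if and only if $\hS$ decays faster than every power. When $d=1$ we have $\theta=\lambda^{-s(\Psi)}$, where
$$s(\Psi)=\sup\{s:\hS(\xi)=O(|\xi|^{-s})\text{ as }|\xi|\to\infty\}.$$
For a matrix function $G$ on $\T^d$ we write $G_n(x)=G(T^{n-1}x)\cdots G(Tx)G(x)$. In this notation $\hP(B^n\xi)=H_n(\xi)\hP(\xi)$.

\begin{lemma}\label{rational}
We have $\rho(E)\le\tq$, and $\rho(H_n(p))\le\tq^n$ whenever $T^np=p\ne0$ in $\T^d$. If $\tq=0$, then for each $\xi\in\Q^d$ we have $\hS(B^n\xi)=0$ for all large $n$.
\end{lemma}

\begin{proof}
By (\ref{high}) and the bound $|\hP|\le1$, we have $\limsup_n|\hP(B^n\xi)|^{1/n}\le\tq$ for rational $\xi\neq0$. A periodic point $p$ is rational, and $H_n(p)^q\hP(p+k)=\hP(B^{nq}(p+k))$ for $q\ge1$. The vectors $\hP(p+k)$ and the kernel of $H_n(p)$ together span $\C^R$, which gives the bound for $H_n(p)$. In the same way, $E^q\hP(k)=\hP(B^qk)$ for $k\ne0$, and these vectors $\hP(k)$ span $\C^R$ together with the kernel of $E$.

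If $\tq=0$, all these matrices are nilpotent. For rational $\xi\ne0$, some dilate $p=B^j\xi$ is periodic modulo $\Z^d$, say of period $n$. Then $\hP(B^{nR}p)$ equals $H_n(p)^R\hP(p)$ if $p\notin\Z^d$, and $E^{nR}\hP(p)$ if $p\in\Z^d$. It is zero in both cases, and we apply (\ref{high}). For $\xi=0$, recall that $\hS(0)=0$.
\end{proof}

To pass from cycles to arbitrary orbits we use the generalized Berger--Wang formula of Shulman and Turovski\u{\i}, in the form proved by Morris \cite[Theorem 1.3]{Mo}.

\begin{theorem}\label{bw}
Let $\mathcal A$ be a nonempty finite set of bounded operators on a Banach space, and let $\mathcal A^n$ be the set of products of $n$ of its elements. Write $\|U\|_f$ for the distance from $U$ to the operators of finite rank, and set
$$\hat\varrho=\lim_n\max_{U\in\mathcal A^n}\|U\|^{\frac1n},\quad
\varrho_f=\lim_n\max_{U\in\mathcal A^n}\|U\|_f^{\frac1n},\quad
\varrho_r=\limsup_n\max_{U\in\mathcal A^n}\rho(U)^{\frac1n}.$$
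Then $\hat\varrho=\max(\varrho_f,\varrho_r)$.
\end{theorem}

The next lemma is a form of the periodic approximation of Lyapunov exponents, due to Kalinin \cite{Ka} for invertible matrices and extended to singular ones by Backes \cite{Ba}. We derive the version we need from Theorem \ref{bw}.

\begin{lemma}\label{periodic}
Let $G$ be a H\"older continuous $R\times R$ matrix function on $\T^d$. Then
$$\beta(G):=\lim_n\max_x\|G_n(x)\|^{1/n}\le\sup\{\rho(G_n(p))^{1/n}:n\ge1,\ T^np=p\}.$$
\end{lemma}

\begin{proof}
The limit $\beta=\beta(G)$ exists by submultiplicativity, and we may assume $\beta>0$. Give $\R^d$ a norm in which $\gamma=\|B^{-1}\|<1$. Let $\tau_c(x)=B^{-1}(x+c)$, where $c$ runs over representatives of $\Z^d/B\Z^d$. Let $\Omega\supset[0,1]^d$ be a closed ball that each $\tau_c$ maps into itself. If $\alpha$ is a H\"older exponent for $G$, let $\mathcal A$ consist of the operators $f\mapsto(Gf)\circ\tau_c$ on $C^\alpha(\Omega,\C^R)$. The elements of $\mathcal A^n$ are
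$$Uf=(G_nf)\circ\tau,\qquad\tau=\tau_{c_1}\circ\dots\circ\tau_{c_n}.$$
For each $n$ the sets $\tau\Omega$ cover $\T^d$. Taking $f$ constant, we see that $\hat\varrho\ge\beta$.

Let $\epsilon>0$. We have $\|G_j\|_\infty\le C(\beta+\epsilon)^j$, and
$$G_n(z)-G_n(z')=\sum_{j=0}^{n-1}G_{n-1-j}(T^{j+1}z)\big(G(T^jz)-G(T^jz')\big)G_j(z').$$
For $z=\tau x$ and $z'=\tau x'$, the middle factor is $O(\gamma^{\alpha(n-j)}|x-x'|^\alpha)$. Hence $\|G_n\circ\tau\|_{C^\alpha}\le C(\beta+\epsilon)^n$. Also $\|f\circ\tau-f(\tau0)\|_{C^\alpha}\le C\gamma^{\alpha n}\|f\|_{C^\alpha}$. So $U$ is within $C\gamma^{\alpha n}(\beta+\epsilon)^n$ of the finite rank operator $f\mapsto(G_n\circ\tau)f(\tau0)$. Thus $\varrho_f\le\gamma^\alpha\beta<\hat\varrho$, and Theorem \ref{bw} gives $\beta\le\varrho_r$.

It remains to bound $\rho(U)$. The fixed point $p$ of $\tau$ satisfies $T^np=p$. Given $t>\rho(G_n(p))$, choose a norm on $\C^R$ in which $\|G_n(p)\|<t$. In the formula
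$$U^qf(x)=G_n(\tau x)G_n(\tau^2x)\cdots G_n(\tau^qx)f(\tau^qx),$$
all but a bounded number of the matrices have norm at most $t$, because $\tau^ix\to p$ uniformly. So any $j$ consecutive matrices have a product of norm at most $Ct^j$. Telescoping as before gives $\|U^q\|\le Ct^q$. Hence $\rho(U)\le\rho(G_n(p))$.
\end{proof}

We will also need to build wavelets from scalar filters. The following variant of Cohen's theorem \cite{Co} shows that zeros on the cycles already guarantee orthonormality.

\begin{lemma}\label{build}
Let $m$ be a smooth function on $\T^d$ with $m(0)=1$ and $\sum_{Tz=x}|m(z)|^2=1$, which has a zero on every nontrivial cycle. Then $\hp(\xi)=\prod_{j\ge1}m(B^{-j}\xi)$ has all its derivatives in $L^2$, and $\phi$ is an orthonormal scaling function. For each nonzero $\xi\in\Q^d$ we have $\hp(B^n\xi)=0$ for all large $n$.
\end{lemma}

\begin{proof}
The product converges locally uniformly with all its derivatives. For a periodic function $a$, put $\|a\|_*^2=\sup_x\sum_{Tz=x}|a(z)|^2$. Summing over successive preimages gives
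$$\sum_{k\in\Z^d/B^n\Z^d}\ \prod_{j=1}^n|a_j(B^{-j}(\xi+k))|^2\le\prod_{j=1}^n\|a_j\|_*^2.$$
Apply $\partial^\alpha$, with $|\alpha|=q$, to the $n$th partial product. Since $\|m\|_*=1$, the term in which the derivatives fall on the factors $j_1,\dots,j_q$ has $\ell^2$ norm in $k$ at most $C_\alpha\prod_i\|B^{-j_i}\|$. These bounds are summable. Letting $n\to\infty$, we find that $\sum_k|\partial^\alpha\hp(\xi+k)|^2$ is bounded, and is at most 1 when $\alpha=0$. So all derivatives of $\hp$ are in $L^2$, and $h(x)=\sum_k|\hp(x+k)|^2$ is continuous, with
$$h\le1=h(0),\qquad h(x)=\sum_{Tz=x}|m(z)|^2h(z).$$

Suppose that $\min h<1$, and let $X\subset\T^d\setminus\{0\}$ be the compact set where the minimum is attained. Starting from $x_0\in X$, choose $x_{i+1}$ with $Tx_{i+1}=x_i$ and $|m(x_{i+1})|^2\ge1/N$. The identity for $h$ keeps each $x_i$ in $X$. Given $\epsilon>0$, there are $i,n\ge1$ such that $x=x_{i+n}$ is within $\epsilon$ of $x_i$. Lifting to $\R^d$, we have $B^nx=x+k+e$ with $k\in\Z^d$ and $|e|<\epsilon$. The point $p=(B^n-I)^{-1}k$ is periodic, and
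$$B^j(x-p)=B^{j-n}(I-B^{-n})^{-1}e=O(\epsilon)$$
uniformly in $n$ and in $0\le j\le n$. For small $\epsilon$, the cycle of $p$ is therefore nontrivial and contains no zero of $m$, a contradiction. Thus $h\equiv1$. Since $\hp$ is continuous and $\hp(0)=1$, the function $\phi$ is an orthonormal scaling function.

Finally, let $\xi\ne0$ be rational. Either its orbit enters a nontrivial cycle, or there is $j\in\Z$ with $B^j\xi\notin\Z^d$ and $B^{j+1}\xi\in\Z^d$. Since $m$ vanishes on $T^{-1}(0)\setminus\{0\}$, in both cases $m(B^j\xi)=0$ for some $j$. Then $\hp(B^n\xi)=0$ for $n>j$.
\end{proof}

\section{The characterization}

Let $\Psi$ be a localized orthonormal wavelet. Applied to $H$ itself, Lemma \ref{periodic} says nothing, because the trivial cycle contributes the eigenvalue 1. We will remove this eigenvalue by a conjugation that is singular at the origin. It takes the place of the classical step of dividing a scalar filter by a power of $\cos\pi\xi$.

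\begin{proposition}\label{uniform}
Let $M\ge1$ be an integer, and suppose that the moments of $\Psi$ of order less than $M$ vanish. Then $\theta\le\max(\tq,\lambda^{-M})$.
\end{proposition}

\begin{proof}
The hypothesis means that $\hS(\xi)=O(|\xi|^M)$. By (\ref{low}),
\begin{equation}\label{flat}
1-|\hP(\xi)|^2=O(|\xi|^{2M}).
\end{equation}
Fix $\kappa$ with $\lambda^{-M}<\kappa<1$. Let $\chi\ge0$ be smooth, compactly supported in $\R^d\setminus\{0\}$ and positive on $K$, and put $w_0(\xi)=\sum_{j\in\Z}\kappa^j\chi(B^j\xi)$. This function is smooth and positive away from 0, and $w_0(\xi)=\kappa w_0(B\xi)$. On $B^{-n}K$ it is comparable to $\kappa^n$, and its gradient is $O(\|B\|^n)$. We use (\ref{size}) with $\mu<\lambda$ chosen so that $\mu^{-M}<\kappa$. It shows that for some $a\in(0,1]$,
\begin{equation}\label{weight}
w_0(\xi)+\frac{|\xi|^M}{w_0(\xi)}=O(|\xi|^a)\qquad(\xi\to0),
\end{equation}
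and that $1/w_0$ and $\nabla w_0$ are bounded near 0 by a power of $1/|\xi|$.

Let $V$ be a small open ball about 0 in $\T^d$, on which $\hP\ne0$ and whose closure contains no other point of $T^{-1}(0)$. Let $w$ be smooth and positive on $V\setminus\{0\}$, equal to $w_0$ near 0, and equal to 1 off a compact subset of $V$. Set $w(0)=0$. On $V$ define
$$v=\hP/|\hP|,\qquad D=I+(w-1)vv^*,$$
and let $D=I$ on the rest of $\T^d$. Then $D$ is continuous, and it is smooth and invertible away from 0. For $Tx\ne0$, put
$$G(x)=D(Tx)^{-1}H(x)D(x).$$

We claim that $G$ extends to a H\"older continuous function on $\T^d$. For $z\in T^{-1}(0)$ and small $\xi$, let $y_z(\xi)=v(B\xi)^*H(z+\xi)$. By (\ref{filter}) and (\ref{flat}), we have $\sum_z|y_z|^2\le1$ and
$$y_0(\xi)v(\xi)=|\hP(B\xi)|/|\hP(\xi)|\ge1-C|\xi|^{2M}.$$
Consequently
\begin{equation}\label{rows}
|y_0(\xi)-v(\xi)^*|^2+\sum_{z\ne0}|y_z(\xi)|^2\le2-2y_0(\xi)v(\xi)\le2C|\xi|^{2M}.
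\end{equation}
Now
$$G(z+\xi)=\big(I-v(B\xi)v(B\xi)^*\big)H(z+\xi)D(z+\xi)+\frac\kappa{w(\xi)}\,v(B\xi)\,y_z(\xi)D(z+\xi).$$
By (\ref{weight}), the first term differs from its value at $\xi=0$ by $O(|\xi|^a)$. By (\ref{weight}) and (\ref{rows}), the second term is $O(|\xi|^a)$ if $z\ne0$. If $z=0$ it is $\kappa uu^*+O(|\xi|^a)$, because $v^*D=wv^*$. So $G$ extends continuously, with
$$G(z+\xi)=G(z)+O(|\xi|^a),\qquad G(0)=E+\kappa uu^*.$$
We also have $\nabla G(z+\xi)=O(|\xi|^{-b})$ for some $b\ge1$. Let $\delta=|\xi-\xi'|$ be small. If $|\xi|\le2\delta^{1/(2b)}$, the first estimate gives $G(z+\xi)-G(z+\xi')=O(\delta^{a/(2b)})$. Otherwise the gradient estimate gives $O(\delta^{1/2})$. Since $G$ is smooth off $T^{-1}(0)$, the claim follows.

On a nontrivial cycle, $G_n(p)=D(p)^{-1}H_n(p)D(p)$. On the trivial cycle, $\rho(G(0))=\max(\rho(E),\kappa)$. Lemmas \ref{rational} and \ref{periodic} now give $\beta(G)\le\max(\tq,\kappa)$. The identity $H(x)D(x)=D(Tx)G(x)$ holds everywhere by continuity, and so $H_n(x)D(x)=D(T^nx)G_n(x)$. Since $D^{-1}$ is bounded on $K$, we obtain from (\ref{high}) that
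$$|\hS(B^{n+1}\xi)|\le|\hP(B^n\xi)|\le\|H_n(\xi)\|\le C\|G_n(\xi)\|\qquad(\xi\in K).$$
Thus $\theta\le\max(\tq,\kappa)$, and we let $\kappa$ decrease to $\lambda^{-M}$.
\end{proof}

On the line, the cycles that stay near the origin for a long time are numerous enough to force the moments to vanish.

\begin{proposition}\label{moments}
Let $d=1$, and let $M\ge1$ be an integer with $\tq<\lambda^{1-M}$. Then the moments of $\Psi$ of order less than $M$ vanish.
\end{proposition}

\begin{proof}
Here $B$ is an integer and $\lambda=|B|$. Fix $t$ with $\max(\tq,\lambda^{-M})<t<\lambda^{1-M}$. We first find a smooth row vector $y(\xi)$, defined near 0, such that
\begin{equation}\label{left}
y(0)=u^*,\qquad y(B\xi)H(\xi)=y(\xi)+O(|\xi|^M),\qquad y(\xi)\hP(\xi)=1.
\end{equation}
By Lemma \ref{rational}, $I-B^jH(0)$ is invertible for $1\le j<M$. So the first two conditions can be solved recursively for the coefficients of a polynomial $y$ of degree less than $M$. The function $h=y\hP$ then satisfies $h(0)=1$ and $h(B\xi)=h(\xi)+O(|\xi|^M)$, whence $h=1+O(|\xi|^M)$. Replacing $y$ by $y/h$ gives (\ref{left}).

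Next we show that near the origin the products $H_n$ are close to having rank one. Let $S=I-\hP y$ and $F(\xi)=S(B\xi)H(\xi)$. Then $yS=0$ and $F(0)=E$. Since $\rho(E)<t$, there are a norm on $\C^R$ and an $\eta>0$ such that $\|F(\xi)\|\le t$ for $|\xi|\le\eta$. Suppose that $|B^n\xi|\le\eta$, and set $Y_0=S(\xi)$ and $Y_{j+1}=F(B^j\xi)Y_j$ for $j<n$. Then $\|Y_j\|\le Ct^j$ and $y(B^j\xi)Y_j=0$. Hence
$$H(B^j\xi)Y_j=Y_{j+1}+\hP(B^{j+1}\xi)\,c_j,\qquad c_j=\big(y(B^{j+1}\xi)H(B^j\xi)-y(B^j\xi)\big)Y_j.$$
Starting from $I=\hP(\xi)y(\xi)+Y_0$, we obtain by induction
$$H_n(\xi)=\hP(B^n\xi)\Big(y(\xi)+\sum_{j<n}c_j\Big)+Y_n.$$
By (\ref{left}), $|c_j|\le C|\xi|^M(\lambda^Mt)^j$. As $\lambda^Mt>1$, it follows that $\sum_{j<n}|c_j|\le C|B^n\xi|^Mt^n$. Therefore
\begin{equation}\label{rankone}
H_n(\xi)=\hP(B^n\xi)y(\xi)+O(t^n).
\end{equation}
Multiplying on the left by a fixed number of further values of $H$, we see that (\ref{rankone}) holds for large $n$ as long as $B^n\xi$ stays in any given bounded set.

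Fix an integer $k\ne0$, and let $\xi_n=k/(B^n-1)$. Then $B^n\xi_n=k+\xi_n$, so for large $n$ the point $\xi_n$ lies on a nontrivial cycle. By Lemma \ref{rational}, $|\operatorname{tr}H_n(\xi_n)|\le Rt^n$. Taking traces in (\ref{rankone}) gives
$$y(\xi_n)\hP(\xi_n+k)=O(t^n)=o(|\xi_n|^{M-1}).$$
Since $\xi_n\to0$, the smooth function $y(\xi)\hP(\xi+k)$ must vanish at 0 together with its derivatives of order less than $M$. This holds for each $k\ne0$, so it holds for the smooth $\ell^2$-valued function $(y(\xi)\hP(\xi+k))_{k\ne0}$, whose norm is thus $O(|\xi|^M)$. By (\ref{low}), (\ref{dist}) and (\ref{left}),
$$|\hS(\xi)|^2\le1-|\hP(\xi)|^2=O(|\xi|^{2M}).\qedhere$$
\end{proof}

Together, the two propositions show that on the line the bound given by the cycles is always sharp.

\begin{theorem}\label{decay}
For every localized orthonormal wavelet on $\R$, with any integer dilation and any number of generators, $\lambda^{-s(\Psi)}=\tq$. For a dyadic wavelet with low-pass filter $m$,
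$$s(\psi)=\inf_{\mathcal C}\ \frac1{\#\mathcal C}\sum_{x\in\mathcal C}\log_2\frac1{|m(x)|}\ \in[0,\infty],$$
where $\mathcal C$ runs over the nontrivial cycles.
\end{theorem}

\begin{proof}
We must show that $\theta\le\tq$. This is clear if $\tq=1$. If $0<\tq<1$, choose $M$ with $\lambda^{-M}\le\tq<\lambda^{1-M}$, and apply Propositions \ref{moments} and \ref{uniform}. If $\tq=0$, apply them for every $M$.

In the dyadic case $H=m$ and $E=0$. By Lemma \ref{rational}, the geometric mean of $|m|$ over a nontrivial cycle is at most $\tq$. Conversely, the orbit of a rational $\xi\ne0$ either reaches a nonzero integer, where $\hp$ vanishes, or enters a nontrivial cycle. Since $|\hs(2^{n+1}\xi)|\le|\hp(2^n\xi)|\le|m_n(\xi)|$, we see that $\tq$ is at most the supremum of these geometric means.
\end{proof}

We can now identify the Schwartz wavelets.

\begin{theorem}\label{main}
An orthonormal wavelet $\Psi$ for an expansive integer matrix $A$ is a Schwartz wavelet if and only if it is localized and satisfies the following two conditions:
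\begin{enumerate}
\item For each $\xi\in\Q^d$, we have $\hS(B^n\xi)=0$ for all sufficiently large $n$.
\item All moments of $\Psi$ vanish.
\end{enumerate}
For a localized wavelet on $\R$, the second condition follows from the first.
\end{theorem}

\begin{proof}
Let $\Psi$ be localized and satisfy the first condition, so that $\tq=0$. If $d=1$, Proposition \ref{moments} gives the second condition. Given both, Proposition \ref{uniform} shows that $\theta=0$, so $\hS$ decays faster than every power. All derivatives of $\hS$ are bounded. For a function $g$ with bounded second derivatives, Taylor's formula gives
$$|\nabla g(\xi)|\le C\delta^{-1}\max_{|\xi'-\xi|\le1}|g(\xi')|+C\delta\qquad(0<\delta\le1).$$
Taking for $\delta$ a high power of $1/|\xi|$, we see that rapid decay passes from $g$ to $\nabla g$. By induction $\hS$ is in the Schwartz class, and so is $\Psi$.

Conversely, a Schwartz wavelet is localized and has $\tq=\theta=0$, so the first condition holds by Lemma \ref{rational}. The second is classical for dyadic wavelets \cite[Section 5.5]{Da}, and in general we argue as follows. By (\ref{high}), $\hP$ decays faster than every power. Let $\xi=B^{-n}\eta$, with $\eta\in K$ and $n$ so large that $|\xi|\le\frac12$. Apply (\ref{dist}) with $y=\hP(\eta)^*H_n(\xi)/|\hP(\eta)|^2$. Since $y\hP(\xi)=1$ and $|B^n(\xi+k)|\ge c\mu^n|k|$, we get
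$$|\hS(\xi)|^2\le1-|\hP(\xi)|^2\le2\sum_{k\ne0}|\hP(B^n(\xi+k))|^2\le C_q\mu^{-qn}$$
for every $q$. By (\ref{size}), $\hS$ vanishes to infinite order at 0.
\end{proof}

For dilation by 2 this becomes an explicit parametrization.

\begin{theorem}\label{dyadic}
The dyadic Schwartz wavelets are exactly the functions $\psi$ given by (\ref{formula}), where $\nu$ is smooth, periodic and unimodular, and $m$ is a smooth periodic solution of (\ref{qmf}) that has a zero on every nontrivial cycle.
\end{theorem}

\begin{proof}
Given such $m$ and $\nu$, Lemma \ref{build} and the classical multiresolution construction \cite[Section 5.1]{Da} show that $\psi$ is a localized orthonormal wavelet that satisfies the first condition of Theorem \ref{main}. So it is a Schwartz wavelet.

Conversely, let $\psi$ be a dyadic Schwartz wavelet. Proposition \ref{structure} provides an orthonormal scaling function $\phi$, which we normalize by $\hp(0)=1$, with a smooth filter $m$. By \cite[Section 5.1]{Da}, (\ref{qmf}) holds, and (\ref{formula}) holds with a measurable $\nu$. The function
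$$g(\xi)=e^{2\pi i\xi}\nu(2\xi)\overline{m(\xi+\tfrac12)}=\sum_k\hs(2(\xi+k))\overline{\hp(\xi+k)}$$
is smooth, and hence so is $e^{2\pi i\xi}\nu(2\xi)=g(\xi)m(\xi+\frac12)-g(\xi+\frac12)m(\xi)$. Since $\tq=0$, Lemma \ref{rational} shows that $m$ has a zero on every nontrivial cycle.
\end{proof}

\section{The examples}

Except in the final remark, we now take $d=1$ and $A=2$. By Theorem \ref{dyadic}, building a Schwartz wavelet amounts to choosing a suitable closed set that meets every nontrivial cycle. The Meyer filters use the interval $[\frac13,\frac23]$, but it is enough to keep the points of each cycle that are farthest from 0. Write $\|x\|$ for the distance from $x$ to $\Z$, and let
$$Z=\{x\in\T\setminus\{0\}:\|2^nx\|\le\|x\|\text{ for all }n\ge0\}.$$
Such extremal points are familiar from kneading theory and from expansions in non-integer bases (see e.g.\ \cite{AC}).

\begin{lemma}\label{trap}
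The set $Z$ is a closed subset of $[\frac13,\frac23]$ of measure zero, with $Z=-Z$ and $\frac12\in Z$. It meets the closure of the orbit of every $x\ne0$.
\end{lemma}

\begin{proof}
If $0<\|x\|<\frac13$, then $\|2x\|>\|x\|$. So $Z$ is the part of $[\frac13,\frac23]$ defined by a family of closed conditions. It is evidently symmetric and contains $\frac12$. A point of $Z$ with a dense orbit would have $\|x\|=\frac12$, which is impossible, and almost every orbit is dense. Finally, a point at which $\|\cdot\|$ is largest on the closure of the orbit of $x\ne0$ belongs to $Z$.
\end{proof}

\begin{theorem}\label{full}
There is a real-valued dyadic Schwartz wavelet with $\hs(\xi)\ne0$ for almost every $\xi$. Given a positive nonincreasing function $\omega$ on $[0,\infty)$ that decays faster than every power, the wavelet can be chosen to have either one of the following properties:
\begin{enumerate}
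\item $|\hs(\xi)|\le C\omega(|\xi|)$ for all $\xi$.
\item $\limsup_{\xi\to\infty}|\hs(\xi)|/\omega(\xi)=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose even smooth functions $\chi_i\ge0$ on $\T$, for $i\ge1$, with compact supports in $\T\setminus Z$, such that at each point outside $Z$ one of them is positive. Let $f=\sum_ic_i\chi_i$, where $c_i>0$ and $\|c_i\chi_i\|_{C^i}\le2^{-i}$. Then $f$ is smooth, even and nonnegative, with zero set $Z$. Since $Z$ and $Z+\frac12$ are disjoint,
$$m(x)=\frac{f(x)}{\sqrt{f(x)^2+f(x+\frac12)^2}}$$
is smooth and comparable to $f$. It satisfies (\ref{qmf}), and by Lemma \ref{trap} it has a zero on every nontrivial cycle. Theorem \ref{dyadic} with $\nu=1$ gives a Schwartz wavelet $\psi$, which is real-valued because $m$ is real and even. The product in (\ref{formula}) vanishes only where one of its factors does. So the zeros of $\hs$ lie in countably many affine copies of $Z$, and form a null set.

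For the first property, we bound the infinite product by a factor evaluated very near a zero of the filter, a device used in \cite[Proposition 3]{BJMP}. By Lemma \ref{trap} and Dini's theorem,
$$\delta_n=\max_{x\in[\frac14,\frac12]}\ \min_{0\le j<n}\operatorname{dist}(T^jx,Z)\longrightarrow0.$$
So for each $i$ only finitely many $n$ satisfy $\operatorname{dist}(\operatorname{supp}\chi_i,Z)\le\delta_n$. Decrease $c_i$ so that $c_i\chi_i\le2^{-i}\omega(2^n)$ for these $n$. Then $f\le\omega(2^n)$ at all points within $\delta_n$ of $Z$. Each $\xi\ge1$ has the form $2^{n+1}x$ with $x\in[\frac14,\frac12]$ and $n\ge1$, and
$$|\hs(\xi)|\le\hp(2^nx)\le\min_{0\le j<n}m(T^jx)\le C\omega(2^n)\le C\omega(\xi).$$
This suffices, since $|\hs|$ is even and bounded.

For the second property, let $x_n=\frac12+2^{-n}$ and $\xi_n=2^nx_n$, for $n\ge3$. If $|x-x_n|\le4^{-n}$, then
$$\|2^{n-1}x\|\ge\tfrac12-2^{-n-1}>\|x\|,$$
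so $x\notin Z$. Let $\chi\ge0$ be smooth and supported in $[-1,1]$, with $\chi(0)=1$. Add to $f$ the periodizations of the functions $n\,\omega(\xi_n)\chi(4^n(\pm x-x_n))$, $n\ge3$. Their sum converges with all derivatives, by the rapid decay of $\omega$. The new $f$ still has zero set $Z$, so the first paragraph applies to it. Since $2^{n-1}x_n+\frac12$ is an integer, (\ref{formula}) gives
$$|\hs(\xi_n)|=\hp(2^{n-1}x_n)=\hp(x_n)\,m(x_n)\prod_{j=2}^{n-1}m(2^{-j})\ge\hp(x_n)\,m(x_n)\,\hp(\tfrac12).$$
As $\hp>0$ on $(-\frac23,\frac23)$ and $x_n\in[\frac12,\frac58]$, the right side is at least $c\,n\,\omega(\xi_n)$.
\end{proof}

For example, $\omega(t)=e^{-t^2}$ gives an entire wavelet whose Fourier transform has full support. The second property shows that no rate of Fourier decay faster than every power is shared by all Schwartz wavelets. Our last theorem shows that, as measured by dimension, the zero sets in these examples cannot be made smaller.

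\begin{theorem}\label{dimension}
For every dyadic Schwartz wavelet, the zero set of $\hs$ has Hausdorff dimension 1.
\end{theorem}

\begin{proof}
Let $X$ be the zero set of the filter $m$ in $[0,1]$. By (\ref{formula}), $\hs$ vanishes on $4X$. Suppose that $\dim X<s<1$, and put $b=2^s$. The binary expansions of the points of $X$ form a compact subset of $\{0,1\}^{\mathbb N}$. Since $X$ has $s$-dimensional measure zero, there is a finite set $\mathcal W$ of nonempty binary words such that each of these expansions begins with a word of $\mathcal W$, and
$$\sum_{w\in\mathcal W}b^{-|w|}\le\frac{2-b}b.$$
We count the words that avoid $\mathcal W$, by an argument of Golod--Shafarevich type (compare \cite{Mi}). Let $a_n$ be the number of words of length $n$ with no subword in $\mathcal W$. If adding a letter to such a word creates a subword in $\mathcal W$, that subword is a suffix. Hence
$$a_{n+1}\ge2a_n-\sum_{w\in\mathcal W,\ |w|\le n+1}a_{n+1-|w|}.$$
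If $a_{i+1}\ge ba_i$ for all $i<n$, the right side is at least $(2-\sum_wb^{1-|w|})a_n\ge ba_n$. Since $a_0=1$, induction gives $a_n\ge b^n$.

Let $\ell$ be the greatest length of a word in $\mathcal W$. The words of length at least $\ell$ that avoid $\mathcal W$ correspond to paths in a finite directed graph, whose vertices are the words of length $\ell$ that avoid $\mathcal W$. If the only closed paths were repetitions of loops at $0^\ell$ and $1^\ell$, then $a_n$ would grow at most linearly. So some nonconstant periodic sequence avoids $\mathcal W$. Its shifts are the expansions of the points of a nontrivial cycle, and this cycle misses $X$. That contradicts Theorem \ref{dyadic}.
\end{proof}

\begin{remark}
The moment condition in Theorem \ref{main} cannot be omitted in the plane. Take $A=2I$, let $m$ be a real filter as in Theorem \ref{dyadic}, and put $g(x)=e^{2\pi ix}m(x+\frac12)$. With $t=\sin2\pi y$, define
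$$a(x,y)=m(x)\cos t+g(x)\sin t,\qquad a'(x,y)=-m(x)\sin t+g(x)\cos t.$$
Summing first over $x,x+\frac12$ and then over $y,y+\frac12$, we see that the four filters $a\,m(y)$, $a'm(y)$, $a\,g(y)$, $a'g(y)$ form a unitary matrix on each set of four preimages under $T$. The first filter equals 1 at the origin and has a zero on every nontrivial cycle. Indeed, either the $y$-coordinates form a nontrivial cycle, or $y=0$ throughout and the filter reduces to $m(x)$. By Lemma \ref{build}, the other three filters define a localized orthonormal wavelet that satisfies the first condition of Theorem \ref{main}. However,
$$\hs_1(0,2y)=-\sin(\sin2\pi y)\,m(y)\,\hp(0,y)=-2\pi y+O(y^2).$$
So $\psi_1$ has a nonzero first moment, and this is not a Schwartz wavelet.
\end{remark}

\end{document}
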